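\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.5in,top=1in,right=1.5in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathscr{E}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}

\usepackage{hyperref}

\begin{document}

\title[Common projective torsion points and B\'ezout's theorem]{Common projective torsion points of elliptic curves and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

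\begin{abstract}
Let $E_1,E_2$ be elliptic curves with double coverings $\pi_i\colon E_i\to\P^1$ that identify each point with its inverse. B\"ohning, von Bothmer and Hubbard bounded the number of common images of torsion points of order coprime to $p$. Their bound is $2p^3+8$ for good reduction at an unramified place over $p$, and $2p^3+2$, subject to a finiteness hypothesis, when multiplicative reduction is allowed.

We give one short proof of both results, with the bound $2p^3$ and without the finiteness hypothesis. The points are counted by intersecting two explicit curves in $\P^1\times\P^1$, and a computation with invariant differentials shows that these curves have no common component.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and basic setup}\label{sIntroduction}

A \emph{standard projection} of an elliptic curve $E$ is a morphism $\pi\colon E\to\P^1$ of degree $2$ with $\pi(-P)=\pi(P)$. Given two of these in characteristic zero, with different branch loci, how many points of $\P^1$ can be the image of a torsion point under both? The number is finite by Raynaud's theorem \cite{Ray83-1}. Bogomolov, Fu and Tschinkel \cite{BFT18} conjectured an absolute bound, and one is now known to exist; see \cite{DKY20,Kueh21,Poi22}.

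Small explicit bounds were found by B\"ohning, von Bothmer and Hubbard \cite{BBH24} for
\[
t(E_1,\pi_1,E_2,\pi_2,p')=\left|\pi_1\bigl(E_1[\infty]^{(p')}\bigr)\cap\pi_2\bigl(E_2[\infty]^{(p')}\bigr)\right|,
\]
where $E_i[\infty]^{(p')}$ is the group of geometric torsion points of order coprime to $p$. We abbreviate this number to $t$. Under conditions on the reduction at an unramified place over $p$, they obtain $t\le 2p^3+8$ for good reduction \cite[Thm.~2.5]{BBH24}, and $t\le 2p^3+2$ if each curve has ordinary or multiplicative reduction \cite[Thm.~5.9]{BBH24}. (The second theorem is printed as a bound for pairs of torsion points, but its proof counts their images in $\P^1$. Example \ref{ePairs} shows that the inequality for pairs is false, so the theorem has to be read as a bound for $t$.)

Both proofs need to know beforehand that a certain congruence modulo $p^2$ is solvable in only finitely many residue classes. For good reduction this is quoted from Raynaud \cite{Ray83-1,Ray83-2}. For multiplicative reduction it is a hypothesis, which the authors expect to be redundant and verify in a special case by logarithmic deformation theory \cite[Sections 7--10]{BBH24}.

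\medskip

In this note we prove $t\le 2p^3$ in all these cases at once, finiteness included. Let $f_i$ be the self-map of $\P^1$ induced by multiplication by $p$ on $E_i$. After clearing denominators, the equation $f_1(u)=f_2(v)$ takes the form $DG^p+pH=0$. The solutions that matter reduce to common zeros of $G$ and $H$, which have bidegrees at most $(p,p)$ and $(p^2,p^2)$, so B\'ezout's theorem gives $2p^3$. A common component is excluded by differentiating the equation once. Beyond B\'ezout's theorem we use only textbook facts on Weierstrass equations and isogenies. Raynaud's finiteness theorem, the Cartier operator, jet spaces and log structures are not needed.

Several ideas come from earlier work. It is due to Raynaud to write a torsion point as a multiple of $p$ and compute modulo $p^2$ \cite{Ray83-1}, and to reach a contradiction from a derivative divided by $p$ \cite[Lemma I.5.4]{Ray83-2}. The passage to $\P^1\times\P^1$ and the treatment of points reducing to a node are taken from \cite{BBH24}, whose Proposition 6.3 arrives at the same intersection number as ours, assuming finiteness. The action of Verschiebung on differentials is central to Coleman's work \cite{Co87}. Buium \cite{Bu96} made Raynaud's method quantitative for curves in Jacobians, and Poonen \cite{Poo01} carried it out with explicit equations in genus $2$, obtaining the bound $2p^3+2p^2+2p+8$; see \cite{DP25} for a recent development. These last four papers assume good reduction. Counting torsion points with an auxiliary curve is also familiar from the case of tori \cite{BS02}. Our contribution is the direct proof of Proposition \ref{pCount} from the two identities in Lemma \ref{lIdentities}.

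\medskip

The note is organised as follows. Section \ref{sMultiplication} establishes these identities. The bounds are proved in Section \ref{sBounds}, the main result being Theorem \ref{tMain}. Section \ref{sRefinements}, on which the proof does not depend, deduces the finiteness hypothesis and a refinement from \cite{BBH24}, and gives the example mentioned above.

\medskip

Throughout, $p$ is any prime, $k=\overline{\F}_p$, and $R=W(k)$ is the ring of Witt vectors, with fraction field $F$. Thus $R$ is a complete discrete valuation ring with uniformiser $p$ and residue field $k$. A tilde denotes reduction to $k$.

\begin{definition}\label{dSemistable}
A pair $(E,\pi)$ over $F$ is \emph{semistable} if $E$ has a Weierstrass equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
over $R$ with smooth or nodal reduction, and $\pi=\gamma\circ x$ for some $\gamma\in\mathrm{PGL}_2(R)$.
\end{definition}

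For such a pair let $\EE^\circ$ be the part of the Weierstrass model that is smooth over $R$. It is a group scheme with generic fibre $E$ \cite[Thm.~IV.5.3]{Sil94}, and its special fibre $\tilde E$ is an elliptic curve or $\mathbb G_m$. The invariant differential $\omega=dx/(2y+a_1x+a_3)$ is nonzero on both fibres. We have
\[
(2y+a_1x+a_3)^2=4(x^3+a_2x^2+a_4x+a_6)+(a_1x+a_3)^2,
\]
and this polynomial has nonzero reduction even if $p=2$, since then $\tilde a_1=\tilde a_3=0$ would give a cusp. Substituting $x=\gamma^{-1}(\pi)$ we find
\begin{equation}\label{eOmega}
\omega^2=\frac{(d\pi)^2}{q(\pi)}\qquad\text{with } q\in R[z],\quad \deg q\le 4,\quad \tilde q\neq0.
\end{equation}
Let $S\subset\P^1(k)$ be the set of zeros of $\tilde q$, including $\infty$ if $\deg\tilde q<4$. Let $N\subset\P^1(k)$ consist of the image of the node, with $N=\emptyset$ for good reduction. As $q$ is the discriminant of the double covering, $S$ is the union of $N$ and the branch locus of $\tilde\pi$ on the normalisation of the reduced cubic.

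\begin{assumption}\label{aBasic}
The pairs $(E_1,\pi_1)$ and $(E_2,\pi_2)$ are semistable, and their associated sets satisfy $S_1\neq S_2$ and $N_1\cap N_2=\emptyset$.
\end{assumption}

\begin{remark}\label{rComparison}
After base change from a number field to $F$, the hypotheses of either of \cite[Thms.~2.5, 5.9]{BBH24} imply Assumption \ref{aBasic}. There each $\pi_i$ extends to a morphism from a smooth or nodal Weierstrass model to $\P^1_R$ that is nonconstant on the special fibre. Write $\pi_i=\gamma\circ x$ with $\gamma$ a matrix over $R$ and $\tilde\gamma\ne0$. Nonconstancy forces $\tilde\gamma$ to be invertible, so the pair is semistable. The conditions on $S_i$ and $N_i$ follow from \cite[Assumption 2.4]{BBH24} or \cite[Assumption 5.2 a)]{BBH24}, respectively.
\end{remark}

\section{The multiplication-by-$p$ map on the projective line}\label{sMultiplication}

In this section $(E,\pi)$ is a single semistable pair. We first recall how torsion points specialise.

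\begin{lemma}\label{lTorsion}
Consider the points $P\in E[\infty]^{(p')}$ for which $\pi(P)$ reduces to a point outside $N$. They all lie in $\EE^\circ(R)$, and reduction is injective on the set of their images $\pi(P)$.
\end{lemma}

\begin{proof}
Such a point extends to a point of $\EE^\circ[n]$, with $p\nmid n$, over the integers of a finite extension of $F$. The scheme $\EE^\circ[n]$ is \'etale over $R$ because $[n]^*\omega=n\omega$. By Hensel's lemma, $P$ is defined over $R$ and is determined by $\tilde P$. If $\tilde\pi(\tilde P)=\tilde\pi(\tilde Q)$ for two such points, then $\tilde P=\pm\tilde Q$, and so $P=\pm Q$.
\end{proof}

The function $\pi\circ[p]$ is even, so it equals $f\circ\pi$ for some $f\in F(z)$ of degree $p^2$. Write $f=A/B$ with coprime binary forms $A,B$ of degree $p^2$ over $R$, not both divisible by $p$. We use the same letter for a form and its dehomogenisation. Reduce the identity $A(\pi)=B(\pi)\cdot(\pi\circ[p])$ at the generic point of $\tilde E$. Since $\tilde\pi$ and $\tilde\pi\circ[p]$ are nonconstant, $\tilde A$ and $\tilde B$ are both nonzero, and the morphism $\tilde f\colon\P^1_k\to\P^1_k$ defined by the rational function $\tilde A/\tilde B$ satisfies
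\begin{equation}\label{eReduction}
\tilde f\circ\tilde\pi=\tilde\pi\circ[p]\qquad\text{on }\tilde E.
\end{equation}
The forms $\tilde A$ and $\tilde B$ may have a common factor.

\begin{lemma}\label{lIdentities}
Let $m=p$; if $\tilde E$ is supersingular, $m=p^2$ is also allowed. Define $r\in k[z]$ by $r(z)^m=\tilde q(z^m)$.
\begin{enumerate}
\item[(a)] We have $\tilde f=g^m$, where $g\in k(z)$ has degree $p^2/m$ for good reduction and degree $1$ for multiplicative reduction. Moreover
\begin{equation}\label{eFirst}
\tilde q\cdot (g')^2=c\,r(g)
\end{equation}
for a constant $c\in k$, which is nonzero unless $\tilde E$ is supersingular and $m=p$.
\item[(b)] The function $h=f'/p$ lies in $R[z,1/B]$, and
\begin{equation}\label{eSecond}
\tilde q\cdot\tilde h^2=r(g)^m.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E^\flat,\pi^\flat,\omega^\flat$ be obtained from $\tilde E,\tilde\pi,\tilde\omega$ by taking $m$-th roots of all coefficients. Then $(\omega^\flat)^2=(d\pi^\flat)^2/r(\pi^\flat)$, and the $m$-th power Frobenius $\mathrm{Fr}\colon E^\flat\to\tilde E$ satisfies $\tilde\pi\circ\mathrm{Fr}=(\pi^\flat)^m$.

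On an elliptic curve over $k$, the map $[p]$ has degree $p^2$, and its inseparable degree is $p$ in the ordinary and $p^2$ in the supersingular case \cite[V.3]{Sil09}. On $\mathbb G_m$ it is purely inseparable of degree $p$. Hence $[p]=\mathrm{Fr}\circ V$ for an isogeny $V\colon\tilde E\to E^\flat$ of degree $p^2/m$ or $1$, respectively, and $V$ is separable unless $\tilde E$ is supersingular and $m=p$.

The even function $\pi^\flat\circ V$ equals $g\circ\tilde\pi$ with $\deg g=\deg V$, and \eqref{eReduction} gives $\tilde f=g^m$. The differential $V^*\omega^\flat$ is invariant, so it equals $\lambda\tilde\omega$ for some $\lambda\in k$, with $\lambda\neq0$ if $V$ is separable. Squaring this equality gives $(g')^2/r(g)=\lambda^2/\tilde q$.

(b) The reduction of $f'\in R[z,1/B]$ is $(g^m)'=0$, so $f'$ is divisible by $p$. Squaring $[p]^*\omega=p\omega$ and using \eqref{eOmega} gives $(f')^2/q(f)=p^2/q$, that is, $qh^2=q(f)$. The reduction of the right hand side is $\tilde q(g^m)=r(g)^m$.
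\end{proof}

\section{Bounds on common torsion points for good or multiplicative reduction}\label{sBounds}

Now let $(E_1,\pi_1)$ and $(E_2,\pi_2)$ satisfy Assumption \ref{aBasic}. Put $m=p^2$ if both reductions are supersingular, and $m=p$ otherwise. We apply Section \ref{sMultiplication} to both pairs with this $m$, adding an index $i$ to the notation, and set $d_i=\deg g_i$. By the choice of $m$, the constants $c_1,c_2$ are not both zero.

\begin{proposition}\label{pCount}
The subset
\[
\Sigma=\left\{\bigl(\tilde\pi_1(\tilde Q_1),\tilde\pi_2(\tilde Q_2)\bigr)\ \middle|\ Q_i\in\EE_i^\circ(R),\ \ \pi_1(pQ_1)\equiv\pi_2(pQ_2)\bmod p^2\right\}
\]
of $\P^1(k)\times\P^1(k)$ has at most $(d_1+d_2)p^2$ elements.
\end{proposition}

\begin{proof}
Let $u,v$ be the coordinates on $\P^1\times\P^1$. Write $g_i=\alpha_i/\beta_i$ with coprime forms of degree $d_i$. Since $\tilde f_i=g_i^m$, there are forms $D_i$ over $k$ with $\tilde A_i=D_i\alpha_i^m$ and $\tilde B_i=D_i\beta_i^m$. Choose bihomogeneous forms $D,G$ over $R$ with
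\[
\tilde D=D_1(u)D_2(v),\qquad \tilde G=\alpha_1(u)\beta_2(v)-\beta_1(u)\alpha_2(v).
\]
As $m$ is a power of $p$, we then have
\begin{equation}\label{eDecomposition}
A_1(u)B_2(v)-B_1(u)A_2(v)=DG^m+pH
\end{equation}
for a form $H$ of bidegree $(p^2,p^2)$ over $R$. The curve $\Gamma=\{\tilde G=0\}$ has bidegree $(d_1,d_2)$ and is the locus $g_1(u)=g_2(v)$.

\medskip

\emph{The set $\Sigma$ is contained in $\Gamma\cap\{\tilde H=0\}$.} Let $Q_1,Q_2$ give a point of $\Sigma$. This point lies on $\Gamma$ by \eqref{eReduction}. Evaluate \eqref{eDecomposition} at coprime homogeneous coordinates in $R$ for $\pi_1(Q_1)$ and for $\pi_2(Q_2)$. The values of $A_i,B_i$ are integral homogeneous coordinates for $\pi_i(pQ_i)$, so the left hand side is divisible by $p^2$. The value of $G$ is divisible by $p$, and $m\geq2$. Hence the value of $H$ is divisible by $p$.

\medskip

\emph{The form $\tilde H$ vanishes on no component of $\Gamma$.} Suppose that it vanishes on an irreducible component $C$, taken with its reduced structure. Since $g_1$ and $g_2$ are nonconstant, the functions $u$, $v$ and $w=g_1(u)=g_2(v)$ are all nonconstant on $C$. In particular $\tilde B_1(u)\tilde B_2(v)\neq0$ in $k(C)$.

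Divide \eqref{eDecomposition} by $B_1(u)B_2(v)$. In the ring $R[u,v,1/(B_1B_2)]$ we obtain
\[
f_1(u)-f_2(v)=UG^m+pL,\qquad U=\frac{D}{B_1B_2},\quad L=\frac{H}{B_1B_2}.
\]
Here $dU$ is divisible by $p$, because $\tilde U=(\beta_1\beta_2)^{-m}$. Differentiating and dividing by $p$ gives
\[
h_1(u)\,du-h_2(v)\,dv=G^m\,\frac{dU}{p}+\frac mp\,UG^{m-1}\,dG+dL.
\]
Reduce modulo $p$ and restrict to $C$. There $\tilde G$ and $\tilde L$ vanish identically, and so does the right hand side. Differentiating $g_1(u)=g_2(v)$ as well, we have two relations in $\Omega_{k(C)/k}$:
\[
\tilde h_1(u)\,du=\tilde h_2(v)\,dv,\qquad g_1'(u)\,du=g_2'(v)\,dv.
\]
The differentials $du,dv$ span this one-dimensional space, so they are not both zero. Therefore
\[
g_1'(u)\,\tilde h_2(v)=g_2'(v)\,\tilde h_1(u).
\]
Square this and multiply by $\tilde q_1(u)\tilde q_2(v)$. By \eqref{eFirst} and \eqref{eSecond} the result is
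\[
c_1\,r_1(w)\,r_2(w)^m=c_2\,r_2(w)\,r_1(w)^m.
\]
Since $w$ is transcendental over $k$ and the $r_i$ are nonzero, $c_1r_2^{m-1}=c_2r_1^{m-1}$ in $k[z]$. The $c_i$ are not both zero and $m\ge2$, so $r_1/r_2$ is constant. Then $\tilde q_1/\tilde q_2$ is constant, which contradicts $S_1\neq S_2$.

\medskip

By B\'ezout's theorem on $\P^1_k\times\P^1_k$, a form of bidegree $(p^2,p^2)$ that vanishes on no component of a curve of bidegree $(d_1,d_2)$ has at most $(d_1+d_2)p^2$ zeros on that curve.
\end{proof}

\begin{theorem}\label{tMain}
Under Assumption \ref{aBasic} we have
\[
t(E_1,\pi_1,E_2,\pi_2,p')\le 2p^3.
\]
The bound improves to $2p^2$ if both reductions are supersingular, to $p^3+p^2+1$ if exactly one is multiplicative, and to $2p^2+2$ if both are multiplicative.
\end{theorem}

\begin{proof}
Let $z=\pi_1(P_1)=\pi_2(P_2)$ with $P_i\in E_i[\infty]^{(p')}$.

Suppose first that $\tilde z\notin N_1\cup N_2$. Then $P_i\in\EE_i^\circ(R)$ by Lemma \ref{lTorsion}. Its order being coprime to $p$, we can write $P_i=pQ_i$ with $Q_i$ a multiple of $P_i$. The pair $(Q_1,Q_2)$ gives a point of $\Sigma$. That point determines $\tilde z=\tilde f_1(\tilde\pi_1(\tilde Q_1))$, and hence $z$, again by Lemma \ref{lTorsion}. So there are at most $|\Sigma|$ such points $z$.

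If $\tilde z\in N_1$, then $\tilde z\notin N_2$, and Lemma \ref{lTorsion} for $E_2$ leaves at most one possibility for $z$. The same holds with the indices exchanged. Proposition \ref{pCount} now gives
\[
t\le(d_1+d_2)p^2+|N_1|+|N_2|.
\]
Inserting the degrees from Lemma \ref{lIdentities} yields the four bounds, each of which is at most $2p^3$.
\end{proof}

By Remark \ref{rComparison}, this contains the bounds $t\le2p^3+8$ and $t\le 2p^3+2$ of \cite[Thms.~2.5, 5.9]{BBH24}, as well as the supersingular bound $t\le 2p^2+8$ of \cite[Prop.~3.2]{BBH24}.

\section{Refinements and an example}\label{sRefinements}

Put $R_1=R/p^2$ and $\sA^\circ=\EE_1^\circ\times_R\EE_2^\circ$, and let $\XX^\circ\subset\sA^\circ$ be the preimage of the diagonal under $\pi_1\times\pi_2$. The next statement shows that part b) of \cite[Assumption 5.2]{BBH24} always follows from part a). It includes \cite[Thm.~7.1]{BBH24}.

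\begin{corollary}\label{cFiniteness}
Under Assumption \ref{aBasic}, the image of $p\sA^\circ(R_1)\cap\XX^\circ(R_1)$ in $\XX^\circ(k)$ is finite.
\end{corollary}

\begin{proof}
By smoothness, every point of $\sA^\circ(R_1)$ lifts to $\sA^\circ(R)$. So each point of the image has the form $(p\tilde Q_1,p\tilde Q_2)$ with $(\tilde Q_1,\tilde Q_2)$ in the finite set $(\tilde\pi_1\times\tilde\pi_2)^{-1}(\Sigma)$.
\end{proof}

\begin{remark}\label{rSplit}
We also recover \cite[Prop.~3.3]{BBH24}. Let both reductions be ordinary, and suppose that the connected-\'etale sequence of the $p$-torsion splits over $R_1$ for $n$ of the two curves. For each of these there is $T_i\in\EE_i^\circ(R)$ with $pT_i\equiv0\bmod p^2$ and $\tilde T_i$ of order $p$. In the proof of Theorem \ref{tMain} we may then replace $Q_i$ by $Q_i+jT_i$ for $0\le j<p$. If $z$ is not a branch point of $\pi_1$ or $\pi_2$, then $2\tilde Q_i$ is nonzero and of order coprime to $p$, so the $p$ points $\tilde\pi_i(\tilde Q_i+j\tilde T_i)$ are distinct. Thus $z$ accounts for $p^n$ points of $\Sigma$, each of which determines it, and $t\le2p^{3-n}+8$.
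\end{remark}

Finally, let $\mathbb M$ be the set of pairs $(P_1,P_2)$ of torsion points of order coprime to $p$ with $\pi_1(P_1)=\pi_2(P_2)$. Theorem \ref{tMain} gives $|\mathbb M|\le4t\le8p^3$. The printed wording of \cite[Thm.~5.9]{BBH24} is $|\mathbb M|\le2p^3+2$, with no restriction on $p$. We show that this fails for $p=2$; we make no claim about it for odd $p$.

\begin{example}\label{ePairs}
Let $p=2$. The polynomial $T^4(T^2+T-1)-(2T-1)^3$ reduces to $(T+1)(T^5+T^3+T^2+T+1)$, and the quintic factor is irreducible over $\F_2$. By Hensel's lemma there is a root $\rho\in R$ with $\tilde\rho$ of degree $5$ over $\F_2$. This defines a place of $\mathbb Q(\rho)$ unramified over $2$. Consider the curve in Tate normal form
\[
E\colon\ y^2+(1-c)xy-by=x^3-bx^2,\qquad c=-(\rho-1)^2,\quad b=\rho c.
\]
Modulo $2$ its discriminant is $b^3c\rho(\rho^5+1)$, which is nonzero because $\tilde\rho$ has order $31$. Also $\tilde a_1=\tilde\rho^2\neq0$, so the reduction is good and ordinary.

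Let $P=(0,0)$ and $x_n=x(nP)$. The addition law gives $x_2=b$, $x_3=c$ and $x_{n+1}x_{n-1}x_n^2=b^2(b-x_n)$, whence
\begin{gather*}
x_4=\rho(\rho-1),\qquad x_5=\rho^2(\rho-1),\\
x_6=-\frac{(\rho-1)^2(2\rho-1)}{\rho^2},\qquad
x_7=-\frac{\rho^2(\rho-1)^2(\rho^2+\rho-1)}{(2\rho-1)^2}.
\end{gather*}
The equation for $\rho$ says that $x_6=x_7$, so $P$ has order $13$. Moreover $x_2x_4=x_3x_5=\kappa$, where $\kappa=-\rho^2(\rho-1)^3$ is a unit.

Take $E_1=E_2=E$, $\pi_1=x$ and $\pi_2=\kappa/x$. The branch loci on the special fibre are
\[
S_1=\{\infty,\ (\tilde\rho+1)^2/\tilde\rho\},\qquad S_2=\{0,\ \tilde\rho^3(\tilde\rho+1)\}.
\]
They are disjoint because $\tilde\rho^4\neq\tilde\rho+1$, and so the generic branch loci are disjoint too. With Corollary \ref{cFiniteness}, all of \cite[Assumption 5.2]{BBH24} holds. But $\mathbb M$ contains the ten pairs
\[
(0,\pm P),\qquad(\pm2P,\pm4P),\qquad(\pm3P,\pm5P),
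\]
with independent signs, and the ten obtained by exchanging the entries. Hence $|\mathbb M|\ge20>18=2p^3+2$.
\end{example}

\end{document}
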